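\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{The planning problem in Mean Field Games by the direct method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper we give a short proof of the theorem of Graber, M\'esz\'aros,
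Silva and Tonon on existence and uniqueness of weak solutions to the first
order planning problem, for Hamiltonians with any superlinear power growth and
summable initial and final densities. We minimize a single convex functional
over bounded Hamilton--Jacobi subsolutions, and obtain the continuity equation
as its first variation. No duality theorem and no regularity theory for
Hamilton--Jacobi equations is used. The inequality that proves uniqueness also
yields Sobolev estimates in space and time under stronger assumptions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article concerns the first order planning system
\begin{equation}\label{eq:plan}
\left\{
\begin{array}{ll}
-\partial_t u+H(x,\nabla u)=f(x,m) & \text{in } Q:=(0,T)\times\T^d,\\
\partial_t m-\nabla\cdot\big(mD_\xi H(x,\nabla u)\big)=0 & \text{in } Q,\\
m(0,\cdot)=m_0,\quad m(T,\cdot)=m_T & \text{in } \T^d=\R^d/\mathbb Z^d.
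\end{array}\right.
\end{equation}
Here $m_0$ and $m_T$ are probability densities, the Hamiltonian $H$ is convex
in the momentum, and the coupling $f$ increases with the density.

Mean field games originate in the work of Lasry and Lions \cite{LL} and of
Huang, Malham\'e and Caines \cite{HMC}. In \eqref{eq:plan}, $u$ is the value
function of an agent who dislikes crowds, and $m$ is the density of a
population of such agents, each moving with the optimal velocity
$-D_\xi H(x,\nabla u)$. The terminal cost $u(T,\cdot)$ is an unknown, to be
chosen so that the population arrives at $m_T$.

Lions \cite{Lions} posed the problem and solved it for smooth positive data.
Porretta \cite{Por} constructed weak solutions in the presence of diffusion.
For the first order system, Orrieri, Porretta and Savar\'e \cite{OPS} treated
Hamiltonians of quadratic growth on $\R^d$. Graber, M\'esz\'aros, Silva and
Tonon \cite{GMST} allowed any power growth on the torus, with $m_0$ and $m_T$
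only in $L^1$. More recently, Gomes and \"U\c{c}er \cite{GU} solved first
order systems with a \emph{given} terminal cost by $p$-Laplacian
regularization and Minty's method. Monotone operators have also been applied
to a one-dimensional planning problem with rank-based coupling \cite{ABGU}.
Neither of these two works covers \eqref{eq:plan}.

The proofs in \cite{GMST,OPS} follow the scheme of \cite{BB,CCN,Car,CG}, in
which $m$ and $u$ solve two separate optimization problems that must be shown
to be in duality. In \cite{GMST} this involves the Fenchel--Rockafellar
theorem, conjugates of integral functionals on measures, and the equality of a
smooth and a relaxed infimum. That equality rests on a commutator estimate for
the mollified kinetic energy and on a two-scale mollification at $t=0,T$.
Compactness is drawn from H\"older estimates for Hamilton--Jacobi equations.

Our goal is to show that all of these can be omitted. We work only with the
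relaxed problem
\[
\min\Big\{\int_Q F^*(x,\alpha)+\int_{\T^d}\big(u(T)m_T-u(0)m_0\big)\ :\
-\partial_tu+H(x,\nabla u)\le\alpha\Big\},
\]
where $F^*$ is the conjugate of the antiderivative of $f$. Given a minimizer,
we \emph{define} $m$ by $f(x,m)=\alpha$. Formally, the continuity equation is
then the Euler--Lagrange equation \cite[Section 2.6]{LL}. The obstacle is that
the variation $u+s\varphi$ changes the Hamiltonian by about
$s|\nabla u|^{r-1}$, where $r$ is the growth exponent of $H$, and this may
make the cost infinite. We use $(1-s)u+s\varphi$ instead. By convexity the
resulting difference quotients are bounded above, so Fatou's lemma applies. A
single inequality then gives the finiteness of the kinetic energy, the
continuity equation with both endpoint conditions, and half of the energy
identity. The other half, and uniqueness, follow by mollifying $u$ and using
Fatou's lemma again.

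Several ingredients are borrowed. The relaxed problem and the notion of
solution are those of \cite{GMST}, after \cite{Car,CG}. The averaging over
curves in Lemma \ref{lem:sub}(b) is a special case of an argument in
\cite{CCN,CG}. Truncation and mollification with a rescaled time both appear
in \cite{CCN}, and we apply truncation as in \cite{GMST}. Inequalities like
Lemma \ref{lem:sub}(a) are central to \cite{CG,GMST,OPS}. Varying along convex
combinations is a known device for functionals without growth bounds; see for
instance \cite{DM}. The uniqueness computation is that of \cite{LL}. Our
contribution is to derive the system directly from the relaxed problem,
together with the short proof of Lemma \ref{lem:sub}(a).

Section \ref{sec:wp} contains the whole proof of well-posedness. Section
\ref{sec:reg}, which is not needed for it, treats Sobolev regularity, and
Section \ref{sec:open} lists some questions. We end the introduction with the
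statements. The main one is \cite[Theorem 1.3]{GMST}.

\begin{theorem}\label{thm:main}
Let $m_0,m_T\in L^1(\T^d)$ be probability densities, and assume {\rm(H1)} and
{\rm(H2)} below. Then \eqref{eq:plan} has a weak solution in the sense of
Definition \ref{def:weak}, with
\[
\|u\|_\infty+\|\nabla u\|_r+|\partial_tu|(Q)+\|m\|_q\le C
\]
for a constant $C$ independent of $m_0$ and $m_T$. All weak solutions have the
same density $m$ and the same flux $mD_\xi H(x,\nabla u)$. If $H$ is strictly
convex in $\xi$, they also have the same $\nabla u$ a.e.\ on $\{m>0\}$.
\end{theorem}

The hypothesis $H(x,a\xi)\le aH(x,\xi)$, $0\le a\le1$, of \cite{GMST} is not
needed. The variational characterization \cite[Theorem 2.6]{GMST} comes out as
Corollary \ref{cor:dual}. H\"older continuity of $u$, which \cite{GMST} also
states, is not part of the theorem or of the definition of solution, and we do
not address it.

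\begin{theorem}[Propositions \ref{prop:space} and \ref{prop:time}]
\label{thm:reg}
Let $(u,m)$ be a weak solution. Under the additional assumptions of Section
\ref{sec:reg}:
\begin{itemize}
\item[(i)] if $m_0,m_T\in W^{2,1}(\T^d)$, then $\nabla(m^{q/2})$ and
$m^{1/2}D(j_1(\nabla u))$ lie in $L^2(Q)$;
\item[(ii)] $\partial_t(m^{q/2})$ and $m^{1/2}\partial_t(j_1(\nabla u))$ lie
in $L^2_{\rm loc}((0,T);L^2(\T^d))$.
\end{itemize}
As in \cite{GMST}, the assertions on $j_1(\nabla u)$ are bounds on weighted
difference quotients.
\end{theorem}

This is \cite[Theorem 1.4]{GMST}, with one restriction: in (i), when $q>2$,
our condition on the $x$-dependence of $f$ near $m=0$ is stronger than theirs.

\section{Well-posedness of the planning problem via one convex optimization
problem}\label{sec:wp}

\subsection{Assumptions}

Fix $r,q>1$, with conjugate exponents $r',q'$.

\begin{itemize}
\item[(H1)] (The Hamiltonian) $H:\T^d\times\R^d\to\R$ is continuous, is convex
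and differentiable in $\xi$, and satisfies
$C^{-1}|\xi|^r-C\le H(x,\xi)\le C|\xi|^r+C$.
\item[(H2)] (The coupling) $f$ is continuous on $\T^d\times(0,\infty)$,
strictly increasing in $m$, and normalized by $f(x,0)=f(x,0^+)=0$. Moreover
\[
C^{-1}m^{q-1}-C\le f(x,m)\le Cm^{q-1}+C,\qquad r>d(q-1).
\]
\end{itemize}

In this section, constants $C$ depend only on $d,T,r,q$ and the constants
above. Put $F(x,m)=\int_0^mf(x,s)\dd s$ and
$F^*(x,a)=\sup_{m\ge0}\{am-F(x,m)\}$. The function $F^*(x,\cdot)$ is convex,
nondecreasing and $C^1$ on $\R$, and vanishes on $(-\infty,0]$. For $a\ge0$ it
lies between $C^{-1}a^{q'}-C$ and $Ca^{q'}+C$, and its derivative is the
inverse function of $f(x,\cdot)$. The conjugate $H^*(x,\zeta)$ lies between
$C^{-1}|\zeta|^{r'}-C$ and $C|\zeta|^{r'}+C$, and
\begin{equation}\label{eq:young}
H(x,\xi)+H^*(x,\zeta)-\xi\cdot\zeta\ge0,\quad
\text{with equality if and only if }\zeta=D_\xi H(x,\xi).
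\end{equation}

\subsection{Weak solutions and subsolutions}

Write
\[
\ell(u)=\int_{\T^d}\big(u(T)m_T-u(0)m_0\big).
\]
A \emph{flow} is a pair $(m,v)$ of measurable functions with
$0\le m\in L^q(Q)$, $m|v|^{r'}\in L^1(Q)$ and
\begin{equation}\label{eq:ce}
\int_Qm\,(\partial_t\varphi+v\cdot\nabla\varphi)=\ell(\varphi)
\qquad\text{for all }\varphi\in C^1(\overline Q).
\end{equation}
The following is \cite[Definition 2.5]{GMST}.

\begin{definition}\label{def:weak}
Let $u\in BV(Q)$, $0\le m\in L^q(Q)$ and $v=-D_\xi H(x,\nabla u)$. The pair
$(u,m)$ is a weak solution of \eqref{eq:plan} if
\begin{itemize}
\item[(i)] $u$ and its traces $u(0),u(T)$ are bounded, $\nabla u\in L^r(Q)$,
and $mv$ and $mH^*(x,-v)$ are integrable;
\item[(ii)] $-\partial_tu+H(x,\nabla u)\le f(x,m)$ in distributions;
\item[(iii)] \eqref{eq:ce} holds;
\item[(iv)] $\int_Qm\,[f(x,m)+H^*(x,-v)]+\ell(u)=0$.
\end{itemize}
\end{definition}

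If $(u,m)$ is a weak solution for the Hamiltonian $H-c$, with $c$ constant,
then $(u+ct,m)$ is one for $H$. Indeed, \eqref{eq:ce} with $\varphi=t$ gives
$\int_Qm=T$, so (iv) is preserved. We may therefore assume that
\begin{equation}\label{eq:norm}
H(x,0)\le0 .
\end{equation}

Let $\K$ be the set of pairs $(u,\alpha)$ such that $u\in L^\infty(Q)$,
$\nabla u\in L^r(Q)$, $0\le\alpha\in L^{q'}(Q)$ and
\[
-\partial_tu+H(x,\nabla u)\le\alpha\quad\text{in distributions on }Q.
\]
For such a pair put $h=H(x,\nabla u)\in L^1(Q)$. Then
$\mu=\partial_tu+\alpha-h$ is a nonnegative measure. Testing with cutoffs in
time gives $\mu(Q)+\int_Qh\le\int_Q\alpha+2\|u\|_\infty$, so by (H1)
\begin{equation}\label{eq:bv}
\|\nabla u\|_r^r+|\partial_tu|(Q)\le C\big(1+\|u\|_\infty+\|\alpha\|_{q'}\big).
\end{equation}
In particular $u\in BV(Q)$. After a change on a null set, the function
$u+\int_0^t(\alpha-h)\dd s$ is nondecreasing in $t$. Hence $u(t)$ converges in
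$L^1(\T^d)$ as $t\downarrow0$ and as $t\uparrow T$. The limits are the traces
$u(0)$ and $u(T)$, and they are bounded by $\|u\|_\infty$. Since $h\ge-C$, the
same monotonicity gives, for $0<\delta<T$,
\begin{equation}\label{eq:trace}
u(0)\le\frac1\delta\int_0^\delta u\dd t+\int_0^\delta(\alpha+C)\dd t,\qquad
u(T)\ge\frac1\delta\int_{T-\delta}^Tu\dd t-\int_{T-\delta}^T(\alpha+C)\dd t .
\end{equation}

\begin{lemma}\label{lem:sub}
Let $(u,\alpha)\in\K$.
\begin{itemize}
\item[(a)] For every flow $(m,v)$,\quad
$\int_Qm\,[H(x,\nabla u)+v\cdot\nabla u-\alpha]\le\ell(u)$.
\item[(b)] $\esssup u(0)-\essinf u(T)\le C(1+\|\alpha\|_{q'})$.
\item[(c)] If $\eta\in C^1(\R)$ and $0\le\eta'\le1$, then
$(\eta(u),\alpha)\in\K$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix a probability density $\rho\in C_c^\infty((0,T)\times\R^d)$. For
$0<\e<1/2$, $\lambda=1-\e$ and $g\in L^1(Q)$, set
\[
g_\e(t,x)=\iint\rho(s,y)\,g(\lambda t+\e s,\,x+\e y)\dd s\dd y,
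\qquad(t,x)\in\overline Q.
\]
This is a mollification that samples only the interior of $Q$. It is smooth on
$\overline Q$, and $g_\e\to g$ in $L^p$ whenever $g\in L^p$, $p<\infty$. Also
$|u_\e|\le\|u\|_\infty$, $\nabla u_\e=(\nabla u)_\e$, and $u_\e(0)$, $u_\e(T)$
converge in $L^1(\T^d)$ to $u(0)$, $u(T)$. We let $\e\to0$ along a sequence
for which $u_\e$, $\nabla u_\e$, $h_\e$ and the two traces converge a.e.
Everywhere on $\overline Q$ we have
\begin{equation}\label{eq:smooth}
\partial_tu_\e\ge\lambda(h_\e-\alpha_\e),\qquad
\lambda h_\e+\zeta\cdot\nabla u_\e\ge-C(1+|\zeta|^{r'})
\quad\text{for all }\zeta\in\R^d.
\end{equation}
The first inequality is the average of $\partial_tu\ge h-\alpha$. The second
is the average of $\lambda h+\zeta\cdot\nabla u\ge-C(1+|\zeta|^{r'})$, which
follows from (H1) and Young's inequality.

(a) Taking $\varphi=u_\e$ in \eqref{eq:ce} gives
\[
\int_Qm\,(\lambda h_\e+v\cdot\nabla u_\e)\le\ell(u_\e)+\lambda\int_Qm\alpha_\e .
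\]
The right side tends to $\ell(u)+\int_Qm\alpha$. The integrand on the left is
at least $-Cm(1+|v|^{r'})$, which is integrable, so Fatou's lemma proves (a).

(b) As $r>d(q-1)$, we can choose $\beta$ with $1/r<\beta<1/(d(q-1))$. The
function $R(t)=(t(T-t)/T^2)^\beta\le1$ then has $R'\in L^{r'}(0,T)$ and
$R^{-d(q-1)}\in L^1(0,T)$. For $x,y,z\in[0,1]^d$, integrate
\eqref{eq:smooth} along the curve $\gamma_z(t)=x+\frac tT(y-x)+R(t)z$, with
$\zeta=\gamma_z'$. This gives
\[
u_\e(0,x)-u_\e(T,y)\le C+\int_0^T\alpha_\e(t,\gamma_z(t))\dd t .
\]
Now average over $z$. The point $\gamma_z(t)$ is uniformly distributed on a
cube of side $R(t)$, so H\"older's inequality bounds the average of the last
integral by
\[
\int_0^TR(t)^{-d/q'}\|\alpha_\e(t)\|_{L^{q'}(\T^d)}\dd t
\le\Big(\int_0^TR^{-d(q-1)}\dd t\Big)^{1/q}\|\alpha_\e\|_{q'} .
\]
Letting $\e\to0$ proves (b).

(c) Multiply the first inequality in \eqref{eq:smooth} by $\eta'(u_\e)$ and
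let $\e\to0$. We obtain $\partial_t\eta(u)\ge\eta'(u)(h-\alpha)
\ge\eta'(u)h-\alpha$ in distributions. By convexity and \eqref{eq:norm},
$\eta'(u)h\ge H(x,\eta'(u)\nabla u)=H(x,\nabla\eta(u))$.
\end{proof}

\subsection{Existence of a minimizer}

On $\K$ define
\[
\A(u,\alpha)=\int_QF^*(x,\alpha)+\ell(u).
\]

\begin{proposition}\label{prop:min}
The functional $\A$ has a minimizer $(u,\alpha)\in\K$ with
$\|u\|_\infty+\|\alpha\|_{q'}\le C$.
\end{proposition}

\begin{proof}
By \eqref{eq:norm}, $(0,0)\in\K$, so there is a minimizing sequence with
$\A(u_n,\alpha_n)\le\A(0,0)=0$. Adding a constant to $u_n$ does not change
$\A$, so we may assume $\essinf u_n(T)=0$. Lemma \ref{lem:sub}(b) gives
$u_n(0)\le C(1+\|\alpha_n\|_{q'})$, and therefore
\[
0\ge\A(u_n,\alpha_n)\ge C^{-1}\|\alpha_n\|_{q'}^{q'}-C(1+\|\alpha_n\|_{q'}).
\]
Thus $\|\alpha_n\|_{q'}\le C$, and $u_n(0)\le M$ for a constant $M>0$ of the
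same kind.

Choose $\eta\in C^1(\R)$ with $0\le\eta'\le1$, $|\eta|\le M+1$ and
$\eta(s)=s$ on $[0,M]$. Then $\eta(u_n(T))\le u_n(T)$ and
$\eta(u_n(0))\ge u_n(0)$, so $\ell(\eta(u_n))\le\ell(u_n)$. By Lemma
\ref{lem:sub}(c) we may replace $u_n$ by $\eta(u_n)$, and so assume
$|u_n|\le M+1$.

By \eqref{eq:bv}, along a subsequence $\nabla u_n\rightharpoonup\nabla u$ in
$L^r$ and $\alpha_n\rightharpoonup\alpha$ in $L^{q'}$, while $u_n$, $u_n(0)$,
$u_n(T)$ converge weakly-$*$ in $L^\infty$ to functions $u$, $a$, $b$. The
convex functionals $\int_QF^*(x,\alpha)$ and $\int_Q\varphi H(x,\nabla u)$,
for test functions $\varphi\ge0$, are weakly lower semicontinuous. In
particular $(u,\alpha)\in\K$. Finally, pass to the weak limit in
\eqref{eq:trace} and then let $\delta\to0$. This gives $a\le u(0)$ and
$b\ge u(T)$, whence $\ell(u)\le\lim\ell(u_n)$. So $(u,\alpha)$ is a minimizer.
\end{proof}

\subsection{Minimizers are weak solutions}

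\begin{proposition}\label{prop:el}
Let $(u,\alpha)$ minimize $\A$ on $\K$, and define $m\ge0$ by
$f(x,m)=\alpha$. Then $(u,m)$ is a weak solution of \eqref{eq:plan}.
\end{proposition}

\begin{proof}
We have $m=\partial_aF^*(x,\alpha)$, and $m\in L^q(Q)$ by (H2). Put
$v=-D_\xi H(x,\nabla u)$ and
\[
L=H^*(x,-v)=-v\cdot\nabla u-H(x,\nabla u).
\]
For $\varphi\in C^1(\overline Q)$ and $0<s<1$, let
\[
u_s=(1-s)u+s\varphi,\qquad
b_s=\frac{H(x,\nabla u_s)-(1-s)H(x,\nabla u)}{s}-\partial_t\varphi-\alpha .
\]
By convexity, $b_s\le H(x,\nabla\varphi)-\partial_t\varphi\le K$ for a
constant $K=K(\varphi)>0$. Moreover
\[
-\partial_tu_s+H(x,\nabla u_s)
=(1-s)\big(-\partial_tu+H(x,\nabla u)\big)+s(b_s+\alpha)\le\alpha+sb_s .
\]
Hence $(u_s,(\alpha+sb_s)_+)\in\K$, and minimality gives
\begin{equation}\label{eq:quot}
0\le\int_Q\frac{F^*(x,\alpha+sb_s)-F^*(x,\alpha)}{s}+\ell(\varphi)-\ell(u).
\end{equation}
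As $s\downarrow0$, almost everywhere,
\[
b_s\to b_0:=H(x,\nabla u)-v\cdot(\nabla\varphi-\nabla u)-\partial_t\varphi-\alpha
=-(\alpha+L+\partial_t\varphi+v\cdot\nabla\varphi).
\]
So the integrand in \eqref{eq:quot} tends to $mb_0$. Since $F^*(x,\cdot)$ is
convex and nondecreasing, this integrand is at most
$F^*(x,\alpha+K)-F^*(x,\alpha)\in L^1(Q)$. Fatou's lemma yields
\begin{equation}\label{eq:el}
\int_Qm\,(\alpha+L+\partial_t\varphi+v\cdot\nabla\varphi)
\le\ell(\varphi)-\ell(u)\qquad\text{for all }\varphi\in C^1(\overline Q).
\end{equation}

Taking $\varphi=0$ gives
\begin{equation}\label{eq:half}
\int_Qm\,(\alpha+L)+\ell(u)\le0 .
\end{equation}
Because $L\ge C^{-1}|v|^{r'}-C$, the functions $mL$, $m|v|^{r'}$ and $mv$ are
integrable. Now \eqref{eq:el} says that the linear functional
$\varphi\mapsto\int_Qm(\partial_t\varphi+v\cdot\nabla\varphi)-\ell(\varphi)$
is bounded above. It therefore vanishes, and $(m,v)$ is a flow. Lemma
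\ref{lem:sub}(a), applied to this flow, is the reverse of \eqref{eq:half}.
This proves (iii) and (iv) of Definition \ref{def:weak}. The rest of (i), and
(ii), hold because $(u,\alpha)\in\K$.
\end{proof}

Propositions \ref{prop:min} and \ref{prop:el}, with \eqref{eq:bv}, prove the
existence statement and the bounds in Theorem \ref{thm:main}.

\subsection{Uniqueness}

Let $(u,m)$ be any weak solution, and put $\alpha=f(x,m)$ and
$v=-D_\xi H(x,\nabla u)$. Then $(u,\alpha)\in\K$ and $(m,v)$ is a flow. For
any $(\tilde u,\tilde\alpha)\in\K$, adding the identity (iv) to Lemma
\ref{lem:sub}(a) gives
\begin{equation}\label{eq:comp}
\int_Qm\,\big[H(x,\nabla\tilde u)+H^*(x,-v)+v\cdot\nabla\tilde u\big]
+\int_Qm\,(\alpha-\tilde\alpha)\le\ell(\tilde u-u).
\end{equation}
The bracket is nonnegative by \eqref{eq:young}. Given two weak solutions,
write \eqref{eq:comp} for each against the other and add. The right sides
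cancel, and the second integrals add up to
\[
\int_Q\big(f(x,m_1)-f(x,m_2)\big)(m_1-m_2)\ge0 .
\]
So this integral and both bracket terms vanish. Strict monotonicity gives
$m_1=m_2$, and \eqref{eq:young} gives
$D_\xi H(x,\nabla u_1)=D_\xi H(x,\nabla u_2)$ a.e.\ on $\{m_1>0\}$. If $H$ is
strictly convex then $D_\xi H(x,\cdot)$ is injective, so
$\nabla u_1=\nabla u_2$ a.e.\ there. Theorem \ref{thm:main} is proved. \qed

\medskip
Duality is now a consequence of existence. For a flow, let
$\B(m,v)=\int_Q[mH^*(x,-v)+F(x,m)]$.

\begin{corollary}\label{cor:dual}
We have $\min\A=-\min\B$. A pair $(u,\alpha)\in\K$ and a flow $(m,v)$ are both
minimizers if and only if $(u,m)$ is a weak solution, $\alpha=f(x,m)$ and
$mv=-mD_\xi H(x,\nabla u)$.
\end{corollary}

\begin{proof}
By Lemma \ref{lem:sub}(a),
\[
\A(u,\alpha)+\B(m,v)\ge\int_Q\big[F^*(x,\alpha)+F(x,m)-\alpha m\big]
+\int_Qm\big[H(x,\nabla u)+H^*(x,-v)+v\cdot\nabla u\big].
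\]
Both integrands are nonnegative, and they vanish exactly when the two stated
identities hold. Under those identities, $\A+\B=0$ is condition (iv). The
value $0$ is attained because a weak solution exists.
\end{proof}

\section{Sobolev regularity of weak solutions}\label{sec:reg}

The idea of comparing a solution with its translates comes from
\cite{Bre,PS,GM}, and we use the same translates as \cite{GMST}. We can insert
them directly into \eqref{eq:comp}, with no approximating sequence. Indeed,
the proof of Lemma \ref{lem:sub}(a) uses only the growth of $H$. Hence
\eqref{eq:comp} still holds when $H(x,\nabla\tilde u)$ is replaced by
$\tilde H(t,x,\nabla\tilde u)$, for any continuous $\tilde H$ with the growth
in (H1), provided $(\tilde u,\tilde\alpha)$ is a subsolution for $\tilde H$.

\medskip\noindent{\bf Additional assumptions.}
\begin{itemize}
\item[(H3)] (Monotonicity) There is $c_f>0$ such that, for $a,b>0$,
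\[
(f(x,a)-f(x,b))(a-b)\ge c_f\min\{a^{q-2},b^{q-2}\}|a-b|^2.
\]
\item[(H4)] (Coercivity) There are $c_H>0$ and Borel maps
$j_1,j_2:\R^d\to\R^d$ such that
\[
H(x,\xi)+H^*(x,\zeta)-\xi\cdot\zeta\ge c_H|j_1(\xi)-j_2(\zeta)|^2.
\]
\end{itemize}

Summing (H3) over fine partitions of $[b,a]$ gives
$f(x,a)-f(x,b)\ge c_f\int_b^as^{q-2}\dd s$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:mono}
(f(x,a)-f(x,b))(a-b)\ge c\,|a^{q/2}-b^{q/2}|^2
\qquad(a,b\ge0),\qquad c=4c_f/q^2.
\end{equation}
Fix a weak solution, with $\alpha$ and $v$ as in \eqref{eq:comp}. By
\eqref{eq:young} and (H4), $j_2(-v)=j_1(\nabla u)$. By Theorem \ref{thm:main}
and (iv), $\int_Q(m^q+m|v|^{r'})\le C$. Set
\[
\E(\tilde u,\tilde m)=\int_Q\Big[m\,|j_1(\nabla\tilde u)-j_1(\nabla u)|^2
+|\tilde m^{q/2}-m^{q/2}|^2\Big].
\]

\subsection{Global space regularity}

For $\delta\in\R^d$ write $g^\delta(t,x)=g(t,x+\delta)$.

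\begin{proposition}\label{prop:space}
Assume {\rm(H1)--(H4)} and $m_0,m_T\in W^{2,1}(\T^d)$. Suppose that $H^*$ is
$C^2$ in $x$ with $|D^2_{xx}H^*(x,\zeta)|\le C(1+|\zeta|^{r'})$, and that
\begin{equation}\label{eq:lip}
|f(x,a)-f(y,a)|\le C(a^{q/2-1}+a^{q-1})|x-y|\qquad(a>0).
\end{equation}
Then $\E(u^\delta,m^\delta)\le C|\delta|^2$, where $C$ depends on the data and
on $\|u\|_\infty$.
\end{proposition}

In \cite{GMST} the factor in \eqref{eq:lip} is $1+a^{q-1}$. That condition
implies ours if $q\le2$, but not if $q>2$.

\begin{proof}
Use \eqref{eq:comp} with $(u^{\pm\delta},\alpha^{\pm\delta})$ and
$\tilde H=H(x\pm\delta,\cdot)$, and add the two inequalities. By (H4) and a
change of variables,
\begin{multline*}
c_H\int_Qm\,|j_1(\nabla u^\delta)-j_1(\nabla u)|^2
+\int_Q(\alpha^\delta-\alpha)(m^\delta-m)\\
\le\int_Qm\,\big[H^*(x+\delta,-v)+H^*(x-\delta,-v)-2H^*(x,-v)\big]
+\ell(u^\delta+u^{-\delta}-2u).
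\end{multline*}
The right side is at most $C|\delta|^2$; in the last term, move the second
difference onto $m_0$ and $m_T$. Put $N=\max\{m,m^\delta\}$ and
$D=|(m^\delta)^{q/2}-m^{q/2}|$, so that $N^{q/2-1}|m^\delta-m|\le CD$.
Applying \eqref{eq:lip} at $a=N$, and then \eqref{eq:mono}, we get
\[
(\alpha^\delta-\alpha)(m^\delta-m)\ge cD^2-C|\delta|(1+N^{q/2})D
\ge\tfrac c2D^2-C|\delta|^2(1+N^q).
\]
Integrating over $Q$ concludes the proof.
\end{proof}

\subsection{Local time regularity}

Let $\chi\in C_c^\infty(0,T)$ and $\tau(t)=t+\e\chi(t)$, where
$|\e\chi'|\le1/2$. For a change of time $\theta$, write
$g^\theta(t,x)=g(\theta(t),x)$.

\begin{proposition}\label{prop:time}
Assume {\rm(H1)--(H4)}. Suppose that $D_\zeta H^*(x,\cdot)$ and $j_2$ are
locally Lipschitz away from the origin, and that for a.e.\ $\zeta$
\[
|D_\zeta H^*\cdot\zeta|+|D^2_{\zeta\zeta}H^*|\,|\zeta|^2+|Dj_2(\zeta)\zeta|^2
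\le C(1+|\zeta|^{r'}).
\]
Then $\E(u^\tau,m^\tau)\le C\e^2$, where $C$ depends only on $\chi$ and the
data.
\end{proposition}

\begin{proof}
Let $\sigma=\tau^{-1}$. Then $\tau',\sigma'\in[1/2,2]$, both are $1+O(\e)$,
and $\tau'+\sigma'-2=O(\e^2)$. For $\theta\in\{\tau,\sigma\}$, the pair
$(u^\theta,\theta'\alpha^\theta)$ is a subsolution for $\tilde H=\theta'H$,
and $\ell(u^\theta)=\ell(u)$. Put $\Psi(\lambda)=\lambda H^*(x,-v/\lambda)$.
By (H4),
\[
\theta'H(x,\xi)+v\cdot\xi\ge\tfrac{c_H}2|j_1(\xi)-j_2(-v/\theta')|^2-\Psi(\theta').
\]
Adding \eqref{eq:comp} for $\tau$ and for $\sigma$, and changing variables, we
find
\[
\frac{c_H}2\int_Qm\,|j_1(\nabla u^\tau)-j_2(-v/\tau')|^2
+\int_Q(\tau'\alpha^\tau-\alpha)(m^\tau-m)
\le\int_Qm\,\big[\Psi(\tau')+\Psi(\sigma')-2\Psi(1)\big].
\]
By Taylor's formula, the last bracket and $|j_2(-v/\tau')-j_2(-v)|^2$ are both
at most $C\e^2(1+|v|^{r'})$. (The hypotheses give these bounds for a.e.\ value
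of $v$, hence for all values by continuity.)

It remains to bound the second integral from below. Put
$P=(\alpha^\tau-\alpha)(m^\tau-m)$ and $\Delta=F(x,m^\tau)-F(x,m)$. Convexity
of $F$ gives $0\le\alpha^\tau(m^\tau-m)-\Delta\le P$. Therefore
\[
(\tau'\alpha^\tau-\alpha)(m^\tau-m)\ge\tfrac12P+(\tau'-1)\Delta,\qquad
\int_Q(\tau'-1)\Delta=\int_Q(2-\tau'-\sigma')F(x,m)=O(\e^2).
\]
Now apply \eqref{eq:mono} to $P$.
\end{proof}

Taking $\chi=1$ on a given compact subinterval of $(0,T)$, the two
propositions bound the difference quotients required for Theorem
\ref{thm:reg}.

\section{Open questions and further directions}\label{sec:open}

$\bullet$ The condition $r>d(q-1)$ is used only in Lemma \ref{lem:sub}(b).
Without it, Proposition \ref{prop:el} still turns every minimizer in $\K$ into
a weak solution. Which conditions on $m_0$ and $m_T$ then guarantee a bounded
minimizer?

\medskip
$\bullet$ Suppose that $q>2$ and that the factor in \eqref{eq:lip} is only
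$1+a^{q-1}$, as in \cite{GMST}. The proof of Proposition \ref{prop:space} then
leaves a term $|\delta||m^\delta-m|$, which \eqref{eq:mono} does not absorb
where $m$ is small. We have not recovered the space estimate in that case.

\end{document}
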